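\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{introprop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\title{A short proof of the isoperimetric inequality for ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guth's estimate for the linear isoperimetric
constants of an ellipse. We fill a cycle in the solid ellipse, push the
filling out with one random vector field, and project back to the
ellipse. The constants depend only on the dimension of the cycle.
\end{abstract}

\maketitle

This note is about the following filling problem.

\begin{ques}
Let $z$ be a $k$-cycle in an $n$-dimensional ellipse. How much volume
does it take to fill $z$ without leaving the ellipse? How does the
answer depend on the principal axes?
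\end{ques}

We first fix some vocabulary. Given principal axes
$0<E_0\le\dots\le E_n$, we write $u_i=x_i/E_i$ for
$x\in\mathbb{R}^{n+1}$. The ellipse is $E=\{|u|=1\}$, and the solid
ellipse is $K=\{|u|\le1\}$. A chain is a finite integer combination of
Lipschitz simplices, and $|y|$ is the Euclidean volume of the chain $y$,
counted with multiplicity. The isoperimetric constant $Iso_k(E)$ is the
infimum of the numbers $I$ such that every exact $k$-cycle $z$ in $E$
bounds a chain in $E$ of volume at most $I|z|$. The notation
$A\lesssim B$ means $A\le C(k)B$.

The question is answered by the main result of \cite{G1}, which is
Proposition 3A there.

\begin{introprop} (Guth) For $0\le k\le n-1$,
$$E_{k+1}+E_{n-k}\ \lesssim\ Iso_k(E)\ \lesssim\ E_{k+1}+E_{n-k}.$$
\end{introprop}

Guth states this with constants depending on $n$. He combines it with an
argument of Gromov to bound the Hopf and linking invariants of Lipschitz
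maps from $E$, and the $k$-dilation of maps between ellipses.

The hard part is the upper bound. In \cite{G1}, the ellipse is replaced
by the double of a rectangle and the cycle is cut in two. One half is
moved to the equator by slicing and induction on $k$. This can increase
its volume enormously, so the proof keeps separate track of the volume
in each coordinate direction, and it ends with a directional filling
inequality in the other half. Guth remarks that another proof would be
of interest. The only other proof we know is the more elaborate version
of the same argument in \cite{G2}, which gives finer directional
estimates.

Our proof has two steps, one for each term in the formula. First we fill
$z$ in the solid ellipse by a linear projection. This costs
$E_{n-k}|z|$. Then we push the filling out of the solid ellipse, moving
each point a distance $\lesssim E_{k+1}$. Since $K$ is convex, a filling
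outside $K$ is as good as a filling in $E$. There is no cutting, no
induction, and no directional volume. We also have no need to compare
$E$ with a doubled rectangle. This is useful, because that comparison is
not uniformly bilipschitz (see Section 4).

Several ingredients come from earlier work. The first step is a crude
form of Lemma 1 in \cite{G1}. Pushing the two sides of a coordinate
hyperplane in opposite directions is the basic move in Lemma 2 of
\cite{G1}; we smooth this move and make it in $k+2$ coordinates at once.
Pushing a chain away from a random center and averaging the Jacobian is
the method of the deformation theorem of Federer and Fleming \cite{FF}.
See also White's version \cite{W}, and the version of Goldman and Merlet
\cite{GM}, which deforms two groups of coordinates separately. For the
lower bound we test the same two equators as Guth.

\section{Filling a cycle in the solid ellipse}

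Both steps use straight-line homotopies. Let $v$ be a smooth vector
field on $K$, and put $F_t(x)=x+tv(x)$ for $0\le t\le1$. A $k$-cycle $z$
in $K$ sweeps out a $(k+1)$-chain $H$ with $\partial H=F_1(z)-z$.
Suppose that at the point $x$ each $dF_t$ stretches $k$-dimensional and
$(k+1)$-dimensional volumes by a factor at most $J(x)$. Then, by the
chain rule,
\begin{equation}\label{homotopy}
|H|\le\sup|v|\int_zJ,\qquad\text{and}\qquad|F_1(y)|\le\int_yJ
\end{equation}
for every $(k+1)$-chain $y$ in $K$. The integrals are taken with respect
to volume, counted with multiplicity.

\begin{lemma}
Every exact $k$-cycle $z$ in $E$ bounds a chain $y$ in $K$ with
$|y|\le E_{n-k}|z|$.
\end{lemma}

\begin{proof}
Take $v(x)=-(x_0,\dots,x_{n-k},0,\dots,0)$. Each $F_t$ is a 1-Lipschitz
map of $K$ to itself, and $|v|\le E_{n-k}$ on $K$. So $H$ lies in $K$
and $|H|\le E_{n-k}|z|$. The cycle $F_1(z)$ lies in a $k$-dimensional
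convex subset of $K$, where it bounds a cone of $(k+1)$-dimensional
volume zero. Let $y$ be this cone minus $H$.
\end{proof}

\section{Pushing the filling out}

The next lemma turns a filling in $K$ into a filling in $E$. Together
with Lemma 1, it gives the upper bound in Proposition 1.

\begin{lemma}
Let $y$ be a $(k+1)$-chain in $K$ whose boundary $z$ lies in $E$. Then
$z$ bounds a chain in $E$ of volume $\lesssim|y|+E_{k+1}|z|$.
\end{lemma}

The idea is easiest to see if $K$ is a box. For each of the $k+2$
shortest directions, choose a random wall $u_i=a_i$, and push everything
on either side of the wall out through the face on that side. The only
points left inside are those near all $k+2$ walls, and a $(k+1)$-chain
is unlikely to contain such a point. The stretching is large near a
wall, but it is bounded on average, and the walls are independent.

In an ellipse the cross-sections shrink towards the ends, so we scale
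this picture by a function $\sigma$, which is a Lipschitz substitute for
the size of the cross-section. We also add a linear outward drift to
keep the points of $E$ from moving inside.

\begin{proof}
Rescale so that $E_{k+1}=1$. We call the $k+2$ indices $i\le k+1$ short
and the other indices long. Put $b_i=1$ for short $i$ and $b_i=1/E_i$
for long $i$, so that $b_i\le1$ and $b_iE_i\le1$ for all $i$. Define a
smooth positive function $\sigma$ on $K$ by
\begin{equation}\label{sigma}
\sigma^2\ =\ 1-|u|^2+\sum_{i=0}^nb_i^2u_i^2
\ =\ 1-\sum_{i\text{ long}}(1-b_i^2)u_i^2.
\end{equation}
Thus $\sum b_i^2u_i^2\le\sigma^2\le1$, and the first inequality is an
equality on $E$. Since
$\partial\sigma/\partial x_i=-(1-b_i^2)b_iu_i/\sigma$, we get
$|d\sigma|\le1$. For short $i$ we put $w_i=u_i/\sigma$, so $|w_i|\le1$.

Let $\delta=1/(2k+4)$, and choose $a=(a_0,\dots,a_{k+1})$ uniformly at
random in $[0,\delta]^{k+2}$. The map $w=(w_0,\dots,w_{k+1})$ is
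Lipschitz and $y$ has dimension $k+1$, so the image of $y$ under $w$ is
a compact set of measure zero in $\mathbb{R}^{k+2}$. Hence we can fix
$\epsilon>0$ so that the following holds with probability at least
$1/2$.
\begin{equation}\label{miss}
\text{At each point of $y$, there is a short $i$ with }
|w_i-a_i|\ge\epsilon.
\end{equation}
Let $s$ be a smooth, odd, non-decreasing function equal to $2$ on
$[\epsilon,\infty)$. With $e_0,\dots,e_n$ the standard basis, our vector
field is
$$v=\sum_{i=0}^nb_i^2x_i\,e_i+\sum_{i\text{ short}}f_i\,e_i,
\qquad\text{where }f_i=E_i\,\sigma\,s(w_i-a_i).$$
We have $|b_i^2x_i|\le|u_i|$ and $|f_i|\le2$, so $|v|\lesssim1$. Define
$F_t$ and $H$ as in Section 1, and let
$$Y=F_1(y)-H.$$
Then $\partial Y=z$. We check three things about this chain.

\vskip5pt

{\it The chain $H$ avoids the interior of $K$.} At a point of $E$, the
inner product of $v$ with the outward normal $\sum(u_i/E_i)e_i$ is
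$$\sum_{i=0}^nb_i^2u_i^2+\sum_{i\text{ short}}\sigma u_i\,s(w_i-a_i)
=\sigma^2\Big[1+\sum_{i\text{ short}}w_i\,s(w_i-a_i)\Big].$$
The term $w_i\,s(w_i-a_i)$ can be negative only if $0<w_i<a_i$, so it is
at least $-2\delta=-1/(k+2)$. The inner product is therefore
non-negative, and by convexity the segment from $x\in E$ to $x+v(x)$
avoids the interior of $K$.

\vskip5pt

{\it If \eqref{miss} holds, then $F_1(y)$ avoids the interior of $K$.}
Let $x$ be a point of $y$, and take $i$ as in \eqref{miss}. The
$u_i$-coordinate of $F_1(x)$ is $\sigma\,[2w_i+s(w_i-a_i)]$. The bracket
is at least $2$ if $w_i>a_i$, and it is at most $2\delta-2\le-1$ if
$w_i<a_i$. The long coordinates do not decrease in absolute value. So by
\eqref{sigma},
$$|u(F_1(x))|^2\ \ge\ \sigma(x)^2+\sum_{j\text{ long}}u_j(x)^2\ \ge\ 1.$$

\vskip5pt

{\it The stretching is bounded on average.} Writing $s_i$ and $s_i'$ for
the values of $s$ and $s'$ at $w_i-a_i$, we compute
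$$df_i=E_is_i\,d\sigma+s_i'\,(dx_i-E_iw_i\,d\sigma),
\qquad\text{so}\qquad|df_i|\le2(1+s_i').$$
The derivative $dF_t$ is the sum of a diagonal map of norm at most $2$
and the $k+2$ maps $\xi\mapsto t\,df_i(\xi)\,e_i$. Take $m\le k+1$
orthonormal vectors $\xi_1,\dots,\xi_m$, and expand
$dF_t(\xi_1)\wedge\dots\wedge dF_t(\xi_m)$ into $(k+3)^m$ terms. A term
which uses the same $df_i$ twice vanishes, since $e_i\wedge e_i=0$. Each
of the others has norm at most $2^m\prod(1+s_i')$. So \eqref{homotopy}
holds with
$$J=(2k+6)^{k+1}\prod_{i\text{ short}}\big(1+s'(w_i-a_i)\big).$$
At a fixed point $x$ the factors are independent random variables, and
each has mean at most $1+4/\delta$, because $\int_{\mathbb{R}}s'=4$.
Hence the mean of $J(x)$ is $\lesssim1$, regardless of $\epsilon$.

\vskip5pt

By Fubini's theorem, the mean of $\int_yJ+\int_zJ$ is
$\lesssim|y|+|z|$. Since \eqref{miss} has probability at least $1/2$,
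there is a choice of $a$ which satisfies \eqref{miss} and makes this
quantity at most twice its mean. For this choice, $Y$ avoids the
interior of $K$, and $|Y|\lesssim|y|+|z|$ by \eqref{homotopy}. The
nearest-point projection onto the convex set $K$ is 1-Lipschitz, fixes
$z$, and maps $Y$ into $E$. The image of $Y$ is the filling we want.
\end{proof}

\section{Cycles with large filling volume}

To finish the proof of Proposition 1, we prove the lower bound.

\begin{prop}
The constant $Iso_k(E)$ is at least $E_{n-k}/(k+1)$ and at least
$E_{k+1}/(2k+2)$.
\end{prop}

\begin{proof}
Suppose that $z$ is the boundary of an embedded $(k+1)$-disk $D$, and
that there is a 1-Lipschitz map $E\to D$ fixing $z$. The image of any
filling of $z$ covers $D$, because $z$ does not bound in $D$ minus an
interior point. So every filling of $z$ in $E$ has volume at least
$|D|$. We use this twice. Let $\omega$ be the volume of the unit
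$(k+1)$-ball, so that the unit $k$-sphere has volume $(k+1)\omega$.

First let $z$ be the intersection of $E$ with the span of
$e_{n-k},\dots,e_n$. As a linear image of the unit sphere, it has volume
at most $(k+1)\omega E_{n-k+1}\cdots E_n$. Orthogonal projection maps
$E$ onto the flat disk $D$ bounded by $z$, and
$|D|=\omega E_{n-k}\cdots E_n$. This gives the first bound.

Next let $z$ be the intersection of $E$ with the span of
$e_0,\dots,e_k$. It has volume at most $(k+1)\omega E_1\cdots E_k$. The
map
$$x\mapsto\Big(x_0,\dots,x_k,\
E_{k+1}\sqrt{u_{k+1}^2+\dots+u_n^2},\ 0,\dots,0\Big)$$
is 1-Lipschitz, since $E_{k+1}\le E_i$ for $i\ge k+1$. It retracts $E$
onto a $(k+1)$-dimensional half-ellipse $D$ bounded by $z$. Forgetting
$x_0$ projects $D$ onto half of a solid ellipse with axes
$E_1,\dots,E_{k+1}$, so $|D|\ge\frac12\omega E_1\cdots E_{k+1}$. This
gives the second bound.
\end{proof}

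\section{A pointed example}

This section is not part of the proof. It explains why we worked with
the ellipse itself. Section 3 of \cite{G1} starts from the assertion
that $E$ is $C(n)$-bilipschitz to the double of an
$E_1\times\dots\times E_n$ rectangle. The tips of a long ellipse are too
sharp for this to hold.

Take $n=2$, with axes $1,1,L$ and $L$ large. The unit ball in $E$ around
the tip $(0,0,L)$ lies in the cap $x_2\ge L-1$. This cap is a convex
surface inside a cylinder of height $1$ and radius $\sqrt{2/L}$, so its
area is $\lesssim L^{-1/2}$. In the double of a $1\times L$ rectangle,
every ball of radius $\rho\le1$ has area $\gtrsim\rho^2$. A
$\lambda$-bilipschitz equivalence would carry some ball of radius
$1/\lambda$ into the cap. Hence $\lambda^{-4}\lesssim L^{-1/2}$, and
$\lambda$ tends to infinity with $L$.

This does not affect the estimates that \cite{G1} proves for doubled
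rectangles, and Sections 1--3 show that its formula for $Iso_k(E)$ is
correct for ellipses as stated.

\begin{thebibliography}{GM}

\bibitem[FF]{FF} H. Federer and W. H. Fleming, Normal and integral
currents, Ann. of Math. (2) 72 (1960), 458--520.

\bibitem[GM]{GM} M. Goldman and B. Merlet, A deformation theorem for
tensor flat chains and applications, arXiv:2212.06668.

\bibitem[G1]{G1} L. Guth, Isoperimetric inequalities and rational
homotopy invariants, arXiv:0802.3550.

\bibitem[G2]{G2} L. Guth, Directional isoperimetric inequalities and
rational homotopy invariants, arXiv:0802.3549.

\bibitem[W]{W} B. White, The deformation theorem for flat chains, Acta
Math. 183 (1999), 255--271.

\end{thebibliography}

\end{document}
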